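\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\sd}{\mathbin{\triangle}}
\numberwithin{equation}{section}

\title{A Spanning-Forest Proof of the Hypergraph Moore Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypergraph Moore bound says that among any $C\,n^{k/2}/\ell^{k/2-1}$
distinct $k$-subsets of $[n]$ one can find a nonempty collection of at most
$A\,\ell\log(en/\ell)$ that covers each point an even number of times.  We
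give a short, self-contained proof with $A$ and $C$ independent of $k$.  A
single argument treats even and odd $k$.  Where the known proofs prune or
reweight a Kikuchi graph to control its degrees, we take spanning forests.
What remains is one second-moment estimate, followed by the dimension count
and ball growing of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang.
\end{abstract}

\section{Introduction}

A graph on $n$ vertices with average degree at least $3$ has a cycle of
length $O(\log n)$; the precise trade-off is the Moore bound of Alon, Hoory,
and Linial~\cite{AHL}.  In a $k$-uniform hypergraph
$\cH\subseteq\binom{[n]}k$, the part of a cycle is played by an \emph{even
cover}: a nonempty set of hyperedges whose symmetric difference is empty.
Equivalently, their incidence vectors sum to zero over $\F_2$.  Bounds on the
smallest even cover therefore limit the distance of codes with sparse
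parity-check matrices~\cite{NV}, and they also supply witnesses of
unsatisfiability for random formulas~\cite{FKO}.

Following work of Naor and Verstra\"ete~\cite{NV}, Feige~\cite{Feige}
predicted that an even cover of size $O_k(\ell\log n)$ must appear once there
are $C_k\,n(n/\ell)^{k/2-1}$ hyperedges.  Guruswami, Kothari, and
Manohar~\cite{GKM} proved this up to a polylogarithmic factor in the density,
using the Kikuchi graphs of~\cite{WEM}, and that factor was reduced
in~\cite{HKM,HKMMS}.  Two independent papers removed it in 2026.  Bandeira,
Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang~\cite{BKNPW} used the polynomial
method and obtained constants depending on $k$.  Schmidhuber and
Hastings~\cite{SH} used the trace method and obtained absolute constants,
with $\log(en/\ell)$ in place of $\log n$.  We give a simpler proof of this
stronger form, \cite[Theorem~1.1]{SH}.

\begin{theorem}[Hypergraph Moore bound]\label{thm:main}
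Let $A=10^5$ and $C=10^4$.  Whenever $k\ge3$ and $1\le\ell\le n$, a hypergraph
$\cH\subseteq\binom{[n]}k$ with
\[
        |\cH|>C\,\frac{n^{k/2}}{\ell^{k/2-1}}
\]
has an even cover of size at most $A\,\ell\log(en/\ell)$.
\end{theorem}

Here $\log$ is to base $e$, and $\ell$ need not be an integer.  The values of
$A$ and $C$ are chosen for easy arithmetic.

\subsection{Overview of the proof}

\paragraph{Rows and bundles.}
We place the $k$ vertices of each hyperedge in $k$ separate copies of $[n]$.
A \emph{row} consists of $L\asymp\ell$ points from each copy, and a pair of
hyperedges $F,J$ moves a row $S$ to $S\sd F\sd J$ if the result is again a
row.  All but a negligible number of the hyperedges can be grouped into
disjoint \emph{bundles}, the minimal families that are large compared with
the number of copies in which they vary.  With $p=L/n$, a second-moment
estimate shows that a fraction at least $9^{-k}p^{k/2}|\cB|$ of the rows can
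be moved by some pair from a given bundle $\cB$.

\paragraph{Spanning forests.}
One bundle may move a row in many ways.  This is the main difficulty of the
odd case in the earlier proofs, which suppress the multiplicities by deleting
moves~\cite{HKM,BKNPW} or by weighting them~\cite{SH}.  We keep an arbitrary
spanning forest of the moves of each bundle.  Such a forest has at least half
as many edges as there are movable rows.  Its degrees may be large, but its
edges impose independent linear conditions on functions of the rows, and that
is all a dimension count needs.  In the absence of short even covers, the
count shows that the union of the forests has at most $e^{O(k)}L$ edges per
row.  Hence $|\cH|\le e^{O(k)}Lp^{-k/2}$, and the factor $e^{O(k)}$ disappears
when $L$ is a large constant multiple of $\ell$.

\paragraph{Closest earlier work.}
The dimension count in Lemma~\ref{lem:sparse} and the ball growing after it
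are due to~\cite[Section~2]{BKNPW}, and are reproved here.  That paper already
counts connected components, and then passes to edges through a bound on the
maximum degree.  A similar count of basis monomials appears
in~\cite{Pabbaraju}.  Our bundles are a variant of the decompositions
in~\cite{GKM,HKM,SH}, with essentially the same thresholds.  The hybrids in
Lemma~\ref{lem:movable} resemble the crossed halves that \cite{SH} uses when
$k>400\ell$, and rows made of several sets occur in~\cite{GKM,HKM,KM}.

The contribution of this note is to replace degree control by spanning
forests, so that only the movable rows need counting, and to count them by one
estimate valid for every bundle.  Relative to~\cite{BKNPW}, this removes the
three separate cases (even $k$, odd $k$ with large centers, odd $k$ with small
centers), the pruning estimate imported from~\cite{HKM}, and the extraction of
matchings, while making the constants absolute.  Relative to~\cite{SH}, it
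removes the spectral estimates, the orientation by Hall's theorem, the edge
weights, and the division into cases by the parity and size of $k$.

\paragraph{On the use of AI models.}
This note, including its proof, was produced by an AI language model.

\section{Arbitrary uniformity}\label{sec:core}

In this section $k\ge3$ is arbitrary and the level $L$ is an integer with
$1\le L\le n/2$.  Define
\begin{equation}\label{eq:parameters}
        p:=\frac Ln,\qquad
        s:=\Bigl\lceil L\log\frac{en}L\Bigr\rceil,\qquad
        N:=\binom nL^{k}\le\Bigl(\frac{en}L\Bigr)^{kL}\le e^{ks}.
\end{equation}

\begin{theorem}\label{thm:level}
If every even cover of $\cH$ has more than $4s+2$ members, then
$|\cH|\le100^k\,Lp^{-k/2}$.
\end{theorem}

\subsection{The layered Kikuchi graph}

Divide $[k]\times[n]$ into the $k$ \emph{layers} $\{i\}\times[n]$, and replace
each hyperedge $\{v_1<\dots<v_k\}$ by $\{(1,v_1),\dots,(k,v_k)\}$.  A family
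that covers every $(i,v)$ evenly comes from one that covers every $v$ evenly,
so this creates no new even covers.  For the rest of the section, each
hyperedge thus has exactly one point in each layer.

A \emph{row} is a set with exactly $L$ points in each layer, so there are $N$
rows.  The layers of a uniformly random row $S$ are independent, and distinct
points $u,v$ of one layer satisfy
\begin{equation}\label{eq:points}
        \Pr[u\in S]=p,\qquad
        \Pr[u,v\in S]\le p^2,\qquad
        \Pr[u\in S,\ v\notin S]\ge p-p^2\ge\frac p2 .
\end{equation}
For $\cB\subseteq\cH$, let $G_\cB$ be the graph on the rows in which $S$ and
$S'$ are adjacent if $S\sd S'=F\sd J$ for some distinct $F,J\in\cB$.  For each
edge we fix one such pair, and call $F$ and $J$ its \emph{labels}.  Let
$\pi(\cB)$ be the fraction of rows that are not isolated in $G_\cB$.

\subsection{Minimal bundles and movable rows}

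\begin{definition}[Bundle]
A layer is \emph{free} for $\cB\subseteq\cH$ if two members of $\cB$ differ
there, and $q(\cB)$ denotes the number of free layers.  The family $\cB$ is
\emph{crowded} if
\[
        q(\cB)\le k-1
        \qquad\text{and}\qquad
        |\cB|\ge1+p^{\,k/2-q(\cB)} .
\]
A \emph{bundle} is a crowded family with no crowded proper subfamily.
\end{definition}

Fix a maximal collection of pairwise disjoint bundles, called the
\emph{packing}.

\begin{lemma}\label{lem:remainder}
At most $2Lp^{-k/2}$ hyperedges lie outside the packing.
\end{lemma}

\begin{proof}
Every crowded family contains a bundle, so no family of leftover hyperedges is
crowded.  Those through a given point of the first layer have at most $k-1$
free layers, and therefore number fewer than $1+p^{1-k/2}\le2p^{1-k/2}$.  Sum
over the $n=L/p$ points of that layer.
\end{proof}

\begin{lemma}\label{lem:movable}
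Every bundle $\cB$ satisfies $\pi(\cB)\ge9^{-k}p^{k/2}|\cB|$.
\end{lemma}

\begin{proof}
Minimality implies that, for every $\cB'\subseteq\cB$ and $t\ge0$,
\begin{equation}\label{eq:spread}
        q(\cB')\le\frac k2+t
        \quad\Longrightarrow\quad
        |\cB'|\le3p^{-t}.
\end{equation}
Indeed, deleting a member of a nonempty $\cB'$ leaves a proper subfamily of
$\cB$, which is not crowded, so $|\cB'|-1<1+p^{-t}$.

Put $h:=|\cB|$ and $q:=q(\cB)$.  Since $q\le k-1$, the set $Q$ of free layers
can be split into two parts $Q_1,Q_2$, each of size at most $k/2$.  For an
ordered pair $(F,J)$ of distinct members of $\cB$, let the \emph{hybrid} $F*J$
consist of the points of $F$ in the layers of $Q_1$ and the points of $J$ in
the layers of $Q_2$.  Say that the pair \emph{fits} a row $S$ if
$F*J\subseteq S$ and, in each layer where $F$ and $J$ differ, $S$ contains
exactly one of their two points.  In that case $S\sd F\sd J$ is a row, so $S$
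is not isolated.  Let $Z$ be the number of pairs that fit a uniformly random
row $S$.

In each layer of $Q$, fitting requires one given point to be present and at
most one other to be absent.  It requires nothing in the other layers.  By
\eqref{eq:points},
\[
        \E Z\ge h(h-1)(p/2)^q .
\]

For the second moment, fix $(F,J)$ and $T\subseteq Q$, and consider the pairs
$(F',J')$ whose hybrid differs from $F*J$ in exactly the layers of $T$.  All
the possible $F'$ agree with $F$ on $Q_1\setminus T$, so they form a family
with at most $|Q_2|+|T\cap Q_1|$ free layers.  By \eqref{eq:spread} there are
at most $3p^{-|T\cap Q_1|}$ of them.  In the same way there are at most
$3p^{-|T\cap Q_2|}$ possible $J'$, and hence at most $9p^{-|T|}$ pairs.  For
each of these, \eqref{eq:points} shows that $S$ contains both hybrids with
probability at most $p^{q+|T|}$.  Summing over $(F,J)$ and the $2^q$ sets $T$,
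\[
        \E Z^2\le9\,h(h-1)(2p)^q .
\]
Finally, Cauchy--Schwarz and the bounds $h-1\ge p^{k/2-q}$ and $q\le k-1$ give
\[
        \pi(\cB)\ge\Pr[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}
        \ge\frac{h(h-1)p^q}{9\cdot8^q}
        \ge9^{-k}p^{k/2}h. \qedhere
\]
\end{proof}

\subsection{Spanning forests and the dimension count}

For each bundle $\cB$ of the packing, choose a spanning tree in every
component of $G_\cB$, and call the result the \emph{forest} of $\cB$.  A tree
on $j\ge2$ vertices has at least $j/2$ edges, so this forest has at least
$\pi(\cB)N/2$ edges.  Let $G$ be the multigraph on the rows made up of all
these forests, and write $e(X)$ for the number of its edges inside a set $X$
of rows.

\begin{lemma}\label{lem:sparse}
Assume that every even cover of $\cH$ has more than $4s+2$ members.  If all
rows of $X$ are within distance $s$ of a row $S_0$ in $G$, then
$e(X)\le kL|X|$.
\end{lemma}

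\begin{proof}
For each $S\in X$ fix a walk of length at most $s$ from $S_0$ to $S$.  For
$F\in\cH$, let $x_F(S)\in\F_2$ be the parity of the number of times $F$ occurs
as a label on this walk.  We need two facts about the functions
$x_F\colon X\to\F_2$.

First, $x_F$ takes the same value at both ends of an edge inside $X$, unless
$F$ is a label of that edge.  To see this, join the edge to the walks of its
two ends.  The resulting closed walk carries at most $2(2s+1)$ labels.  Those
occurring an odd number of times have empty symmetric difference, so by
hypothesis there are none.

Second, the monomials $\prod_{F\in M}x_F$ with $|M|\le kL$ span all functions
$X\to\F_2$.  Indeed, all rows have size $kL$, so for $R,S\in X$,
\[
        \1[S=R]=\prod_{v\in R}\1[v\in S]
        =\prod_{v\in R}\Bigl(\1[v\in S_0]+\sum_{F\ni v}x_F(S)\Bigr),
\]
and the right side has degree at most $kL$ in the $x_F$.

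Choose a basis consisting of $|X|$ such monomials.  If the forest of a bundle
$\cB$ has $e_\cB$ edges inside $X$, these edges divide $X$ into exactly
$|X|-e_\cB$ components.  By the first fact, the basis monomials with
$M\cap\cB=\varnothing$ are constant on each component.  As they are linearly
independent, there are at most $|X|-e_\cB$ of them.  So at least $e_\cB$ basis
monomials have $M\cap\cB\ne\varnothing$.  Each $M$ meets at most $kL$ of the
disjoint bundles, and therefore $e(X)=\sum_\cB e_\cB\le kL|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Suppose the packing contains $m_+$ hyperedges and $G$ has $dN$ edges.  By
Lemma~\ref{lem:movable},
\begin{equation}\label{eq:lower}
        d\ge\frac12\sum_\cB\pi(\cB)\ge\frac12\,9^{-k}p^{k/2}m_+ .
\end{equation}
Repeatedly delete rows of degree less than $d$.  Deleting all $N$ rows would
remove fewer than $dN$ edges, so a nonempty subgraph of minimum degree at
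least $d$ remains.  Let $X_j$ be the ball of radius $j$ in this subgraph
around a fixed row.  Every edge of the subgraph that meets $X_j$ lies inside
$X_{j+1}$, so for $0\le j<s$ Lemma~\ref{lem:sparse} gives
\[
        d\,|X_j|\le2\,e(X_{j+1})\le2kL\,|X_{j+1}| .
\]
Hence $(d/(2kL))^s\le|X_s|\le N\le e^{ks}$ by \eqref{eq:parameters}, that is,
$d\le2kLe^k$.  With \eqref{eq:lower} and Lemma~\ref{lem:remainder}, this
yields
\[
        |\cH|\le\bigl(4k(9e)^k+2\bigr)Lp^{-k/2}\le100^k\,Lp^{-k/2},
\]
because $9e<25$ and $4k+2\le4^k$.
\end{proof}

\section{All levels}

It remains to choose $L$ in terms of $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L:=\lceil10^4\ell\rceil\le2\cdot10^4\ell$.  The hypothesis reads
$|\cH|>10^4\,n(n/\ell)^{k/2-1}$, and in particular $|\cH|\ge n+1$.

If $L>n/2$, take any $n+1$ hyperedges.  Their incidence vectors are dependent
in $\F_2^n$, so they contain an even cover, of size at most
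$n+1\le2L\le A\,\ell\log(en/\ell)$.

If $L\le n/2$, then
\[
        100^k\,L\Bigl(\frac nL\Bigr)^{k/2}
        =100^k\,n\Bigl(\frac nL\Bigr)^{k/2-1}
        \le\frac{100^k}{100^{k-2}}\,n\Bigl(\frac n\ell\Bigr)^{k/2-1}
        <|\cH| .
\]
By Theorem~\ref{thm:level} there is an even cover of size at most
\[
        4s+2\le4L\log\frac{en}L+6\le A\,\ell\log\frac{en}\ell . \qedhere
\]
\end{proof}

\end{document}
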